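\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{An explicit discontinuous solution of $-\Delta u+b\cdot\nabla u=0$
with a divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $n\ge3$ we write down a bounded discontinuous weak solution of
$-\Delta u+b\cdot\nabla u=0$ with a divergence-free drift that belongs to $L_p$
for all $p<n$. This gives an elementary proof of a theorem of Filonov.
A short proof of his regularity theorem for $n=2$ is included.
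\end{abstract}

\section{Statement of the results}

Let $B_R=\{x\in\R^n:|x|<R\}$ and $b\in L_2(B_R)$. A function $u\in W_2^1(B_R)$
is called a solution of
\begin{equation}\label{eq}
-\Delta u+b\cdot\nabla u=0
\end{equation}
if
$$
\int_{B_R}\bigl(\nabla u\cdot\nabla h+h\,b\cdot\nabla u\bigr)\,dx=0
\qquad\forall\,h\in C_0^\infty(B_R).
$$
The condition $\dv b=0$ means that $\int b\cdot\nabla h\,dx=0$ for the same
functions $h$.

Filonov \cite{F} determined the exponents $p$ for which $b\in L_p$ and
$\dv b=0$ force solutions to be continuous. His answer rests on a regularity
theorem for $p=n=2$ and on a counterexample for $p<n$, $n\ge3$. We prove both.
Our main contribution is a new proof of the second result,
Theorem \ref{main} below.

\subsection{Case $n=2$}

\begin{theorem}[\cite{F}, Theorem 1.2]\label{plane}
Suppose that $n=2$, $b\in L_2(B_R)$, $\dv b=0$, and $u\in W_2^1(B_R)$ solves
\eqref{eq}. Then $u\in W_q^2(B_{R'})$ and $u\in C^\alpha(B_{R'})$ whenever
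$1<q<2$, $0<\alpha<1$ and $R'<R$.
\end{theorem}

\begin{rem}
In \cite{F} the uniqueness needed for this theorem comes from the div--curl
lemma and the duality between the Hardy space and $BMO$. We keep the scheme of
\cite{F} and obtain uniqueness from a bounded test function. That device is
known: the uniqueness statement is due to Zhikov \cite{Zh}, who used truncations,
and to Zhang \cite{Z}; see also \cite{FS}. We claim no new idea in this case.
\end{rem}

\subsection{Case $n\ge3$}

Here solutions are H\"older continuous if $b\in L_n$ \cite[Theorem 1.5]{F}.
By \cite[Theorem 1.6]{F}, for each $p<n$ there is a divergence-free $b\in L_p$
with a bounded discontinuous solution. We prove this with one explicit
pair $(u,b)$ that serves for all $p<n$.

\begin{theorem}\label{main}
Let $n\ge3$ and
$$
u(x)=\frac{x_n}{|x|}\left(1-\frac1{\ln|x|}\right),\qquad 0<|x|\le\frac12 .
$$
Then $u\in W_2^1(B_{1/2})\cap L_\infty(B_{1/2})$, and $u$ has no representative
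that is continuous at the origin. There is a vector field $b$, smooth away from
the origin, such that $\dv b=0$ in $B_{1/2}$, $u$ solves \eqref{eq} in $B_{1/2}$,
and
\begin{equation}\label{bound}
|b(x)|\le C(n)\,\frac{\bigl|\ln|x|\bigr|^4}{|x|}.
\end{equation}
In particular, $b\in L_p(B_{1/2})$ for every $p<n$.
\end{theorem}

The first example of this kind, with $n=3$ and $p=1$, is due to Seregin,
Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}. The full range $p<n$ was
reached in \cite{F}, and again by Wu \cite{W}. These three proofs start from a
family of regularized drifts and solve a Dirichlet problem for each of them.
The solutions are bounded from below near the origin, by a stochastic argument
in \cite{SSSZ,W} and by a barrier in \cite{F}, and the example is then extracted
by compactness. Explicit examples with divergence-free drifts are given in
\cite{FS}, but they are singular along a line, require $p<(n-1)/2$, and their
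solutions are either unbounded or continuous.

We start from the solution instead. The function $u$ is the last component of a
map that blows the origin up to a ball. In the new coordinates, equation
\eqref{eq} prescribes one component of the drift, and a single integration gives
a second component that makes the divergence vanish. The proof uses only the
chain rule, a change of variables and integration by parts.

The same construction gives the smooth version of the counterexample
\cite[Theorem 1.9]{F}, which is not needed for Theorem \ref{main}.

\begin{theorem}\label{smooth}
Let $n\ge3$ and $0<\eps\le1/4$. There are
$u_\eps,b_\eps\in C^\infty(\overline{B_{1/2}})$ satisfying \eqref{eq} and
$\dv b_\eps=0$, such that
$$
|u_\eps|\le1,\qquad u_\eps(0)=0,\qquad u_\eps(0,\dots,0,2\eps)\ge\tfrac14,
$$
$$
|\nabla u_\eps(x)|\le\frac{C(n)}{|x|},\qquad
|b_\eps(x)|\le C(n)\,\frac{\bigl|\ln|x|\bigr|^6}{|x|}.
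$$
In particular, $\|u_\eps\|_{W_2^1(B_{1/2})}$ and, for each $p<n$,
$\|b_\eps\|_{L_p(B_{1/2})}$ are bounded independently of $\eps$.
\end{theorem}

Theorem \ref{plane} is proved in Section \ref{s2}, and Theorems \ref{main} and
\ref{smooth} in Section \ref{s3}. The two sections are independent.
Section \ref{s4} contains comments.

\section{Proof of Theorem \ref{plane}}\label{s2}

\subsection{Uniqueness}

\begin{lemma}\label{uniq}
Let $D$ be a disc, $b\in L_2(D)$ and $\dv b=0$. If $w\in\mathring W_2^1(D)$
solves \eqref{eq} in $D$, then $w=0$.
\end{lemma}

\begin{proof}
Take $w_k\in C_0^\infty(D)$ converging to $w$ in $W_2^1$ and almost everywhere.
The field $(\arctan w_k)\nabla w_k$ is the gradient of a function from
$C_0^\infty(D)$, so it is orthogonal to $b$. Testing the equation with
$h=\arctan w_k$, we therefore get
$$
\int_D\frac{\nabla w\cdot\nabla w_k}{1+w_k^2}\,dx
=\int_D(\arctan w_k)\,b\cdot\nabla(w_k-w)\,dx
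\le\frac\pi2\,\|b\|_{L_2}\|\nabla(w_k-w)\|_{L_2}.
$$
In the limit $\int_D|\nabla w|^2(1+w^2)^{-1}dx\le0$, and so $w=0$.
\end{proof}

\subsection{Regularity}

Fix $q\in(1,2)$ and put $q^*=2q/(2-q)$. For a disc $D$ let
$X=W_q^2(D)\cap\mathring W_q^1(D)$. We use the classical fact that
$\Delta:X\to L_q(D)$ is an isomorphism \cite[Theorem 9.15 and Lemma 9.17]{GT}.
With the inequalities of H\"older and Sobolev it gives
$$
\|b\cdot\nabla v\|_{L_q(D)}\le\|b\|_{L_2(D)}\|\nabla v\|_{L_{q^*}(D)}
\le C_q\|b\|_{L_2(D)}\|\Delta v\|_{L_q(D)},\qquad v\in X.
$$
By scaling, $C_q$ does not depend on $D$.

Given $x_0\in B_R$, choose a disc $D\subset B_R$ centered at $x_0$ with
$C_q\|b\|_{L_2(D)}\le1/2$. By the Neumann series, $L=-\Delta+b\cdot\nabla$ maps
$X$ onto $L_q(D)$. Let $\zeta\in C_0^\infty(D)$ equal $1$ near $x_0$.
Since $u\in W_2^1(D)\subset L_{q^*}(D)$, we have
$$
L(\zeta u)=-u\,\Delta\zeta-2\nabla\zeta\cdot\nabla u+u\,b\cdot\nabla\zeta\in L_q(D).
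$$
Hence $Lv=L(\zeta u)$ for some $v\in X\subset\mathring W_2^1(D)$, and
$\zeta u=v$ by Lemma \ref{uniq}. Thus $u\in W_q^2$ near every point of $B_R$.
A finite covering of $\overline{B_{R'}}$ and the embedding
$W_q^2\subset C^{2-2/q}$ complete the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{smooth}}\label{s3}

In this section $n\ge3$, and $C$ denotes constants that depend only on $n$.
For $k=4$ and $k=6$ we shall use the inequality
\begin{equation}\label{mono}
\sigma^{n-2}|\ln\sigma|^k\le C\,s^{n-2}|\ln s|^k,\qquad 0<\sigma\le s\le3/5 .
\end{equation}
It holds because $s^{n-2}|\ln s|^k$ is positive and continuous on $(0,3/5]$ and
increasing near zero.

\subsection{A divergence-free field with a given component}

\begin{lemma}\label{field}
Let $T\le3$ and $f\in C^\infty(\overline{B_T})$. The smooth vector field
\begin{equation}\label{A}
A(y)=\left(-\int_0^{y_1}(\partial_nf)(\tau,y_2,\dots,y_n)\,d\tau,\ 0,\ \dots,\ 0,\ f(y)\right)
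\end{equation}
satisfies
$$
\dv A=0,\qquad
|A(y)|\le3\max_{|\eta|\le|y|}\bigl(|f(\eta)|+|\nabla f(\eta)|\bigr).
$$
\end{lemma}

\begin{proof}
We have $\dv A=-\partial_nf+\partial_nf=0$. The segment of integration has
length at most $3$ and lies in the ball $|\eta|\le|y|$.
\end{proof}

\subsection{Blow-up of the origin}

Write $r=|x|$ and $\ell=-\ln r$, and put
$$
g(r)=1+\frac1\ell,\qquad \Phi(x)=g(r)\,\frac xr,\qquad T=g(1/2)<3 .
$$
Then $u=\Phi_n$. Since $g'(r)=1/(r\ell^2)>0$, the map $\Phi$ is a diffeomorphism
of $\{0<|x|\le1/2\}$ onto the shell $\{1<|y|\le T\}$. Its inverse is
$$
\Psi(y)=e^{-1/(|y|-1)}\,\frac y{|y|},
$$
and setting $\Psi=0$ for $|y|\le1$ makes $\Psi$ a smooth map on $\R^n$.
The Jacobi matrix $D\Phi$ is symmetric, with the radial eigenvalue $1/(r\ell^2)$
and $n-1$ tangential eigenvalues $g/r$. Therefore
\begin{equation}\label{J}
J:=\det D\Phi=\frac{g^{n-1}}{r^n\ell^2},\qquad
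\bigl\|J\,(D\Phi)^{-1}\bigr\|\le Cr^{1-n}.
\end{equation}

Define $f$ on the shell by $f\circ\Phi=\Delta u/J$. We compute
$$
\Delta u=\frac{x_n}r\left(g''+\frac{n-1}r\,g'-\frac{n-1}{r^2}\,g\right)
=\frac{x_n}{r^3}\left(\frac{n-2}{\ell^2}+\frac2{\ell^3}-(n-1)g\right).
$$
Let $y=\Phi(x)$ and $t=|y|$. Then $g=t$, $\ell=1/(t-1)$, $r=e^{-1/(t-1)}$ and
$x_n/r=y_n/t$, so that
\begin{equation}\label{f}
f(y)=\frac{y_n}{t^n}\left(2t+n-4-\frac{(n-1)\,t}{(t-1)^2}\right)e^{-(n-2)/(t-1)}.
\end{equation}
Because $n>2$, setting $f=0$ for $|y|\le1$ gives $f\in C^\infty(\overline{B_T})$.
Formula \eqref{f} also shows that on the shell
\begin{equation}\label{fbound}
|f(y)|+|\nabla f(y)|\le C(t-1)^{-4}e^{-(n-2)/(t-1)}=C\,r^{n-2}\ell^4 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $A$ be the field \eqref{A} built from the function \eqref{f}, and set
\begin{equation}\label{b}
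b=J\,(D\Phi)^{-1}(A\circ\Phi).
\end{equation}
This field is smooth for $x\ne0$. As $|\Phi(x)|$ increases with $r$,
Lemma \ref{field} together with \eqref{fbound} and \eqref{mono} gives
$|A(\Phi(x))|\le Cr^{n-2}\ell^4$. By \eqref{J} we get $|b|\le C\ell^4/r$,
which is \eqref{bound}.

By the chain rule, every smooth function $H(y)$ satisfies
\begin{equation}\label{chain}
b\cdot\nabla(H\circ\Phi)=J\,(A\cdot\nabla H)\circ\Phi\qquad\text{for }x\ne0 .
\end{equation}
We apply this identity twice.

First, let $h\in C_0^\infty(B_{1/2})$ and $H=h\circ\Psi$. Then
$H\in C_0^\infty(B_T)$, $H$ is constant in $B_1$, and $H\circ\Phi=h$. Hence
$$
\int_{B_{1/2}}b\cdot\nabla h\,dx=\int_{1<|y|<T}A\cdot\nabla H\,dy
=\int_{B_T}A\cdot\nabla H\,dy=0 .
$$
So $\dv b=0$ in the whole ball $B_{1/2}$.

Second, the choice $H(y)=y_n$ gives
$$
b\cdot\nabla u=J\,(f\circ\Phi)=\Delta u\qquad\text{for }x\ne0 .
$$
We have $|u|\le3$, $|\nabla u|\le C/r$ and $|\Delta u|\le C/r^2$. In particular
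$\nabla u\in L_2$ and $\Delta u\in L_1$. When we integrate by parts in
$B_{1/2}\setminus B_\delta$ against a test function, the boundary terms
containing $u$ or $\nabla u$ are $O(\delta^{n-2})$ and disappear as $\delta\to0$.
It follows that $u\in W_2^1(B_{1/2})$ and
$$
\int_{B_{1/2}}\nabla u\cdot\nabla h\,dx=-\int_{B_{1/2}}h\,\Delta u\,dx
=-\int_{B_{1/2}}h\,b\cdot\nabla u\,dx\qquad\forall\,h\in C_0^\infty(B_{1/2}).
$$
Thus $u$ solves \eqref{eq}.

Finally, $u>1/2$ in the open cone $x_n>r/2$ and $u<-1/2$ in the opposite cone.
So no representative of $u$ is continuous at the origin. \qed

\subsection{Proof of Theorem \ref{smooth}}

We repeat the construction with
$$
s=\sqrt{r^2+\eps^2},\qquad \ell=-\ln s,\qquad \Phi(x)=g(s)\,\frac xs,\qquad
u_\eps=\tfrac13\,\Phi_n .
$$
In $\overline{B_{1/2}}$ we have $s<3/5$, $\ell>1/2$ and $1<g(s)<3$. Hence
$|u_\eps|\le1$, $u_\eps(0)=0$ and $u_\eps(0,\dots,0,2\eps)\ge2/(3\sqrt5)>1/4$.

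The tangential eigenvalues of $D\Phi$ equal $g(s)/s$, and the radial one is
$$
\frac{\eps^2}{s^2}\cdot\frac{g(s)}s+\frac{r^2}{s^2}\cdot\frac1{s\ell^2}
\ \in\ \left[\frac1{4s\ell^2},\ \frac4s\right].
$$
So $\Phi$ is a diffeomorphism of $\overline{B_{1/2}}$ onto a closed ball of
radius less than $3$, and $|\Phi(x)|$ increases with $r$. With $J=\det D\Phi$,
we obtain
$$
J^{-1}\le Cs^n\ell^2,\qquad \|(D\Phi)^{-1}\|\le Cs\ell^2,\qquad
\|J\,(D\Phi)^{-1}\|\le Cs^{1-n}.
$$
For $k=1,2,3$ we have $|g^{(k)}(s)|\le Cs^{-k}$ and $|D_x^ks|\le Cs^{1-k}$.
Therefore $|D^k\Phi|\le Cs^{-k}$ and $|\nabla J|\le Cs^{-n-1}$. Consequently the
function $F=\Delta\Phi_n/J$ satisfies $|F|\le Cs^{n-2}\ell^2$ and
$|\nabla F|\le Cs^{n-3}\ell^4$. For $f=F\circ\Phi^{-1}$ this yields
$$
\bigl(|f|+|\nabla f|\bigr)\circ\Phi\le Cs^{n-2}\ell^6 .
$$

Define $b_\eps$ by \eqref{A} and \eqref{b}. It is smooth in
$\overline{B_{1/2}}$, and Lemma \ref{field} and \eqref{mono} give
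$|b_\eps|\le C\ell^6/s\le C|\ln r|^6/r$. Also $|\nabla u_\eps|\le C/s\le C/r$.
Identity \eqref{chain} now holds at every point. Taking $H=h\circ\Phi^{-1}$ with
$h\in C_0^\infty(B_{1/2})$ and integrating gives $\dv b_\eps=0$. Taking $H=y_n/3$
gives $b_\eps\cdot\nabla u_\eps=\Delta u_\eps$. \qed

\section{Comments}\label{s4}

\subsection{Sources of the construction}
Blowing a point up to a ball is the change of variables used by Greenleaf,
Lassas and Uhlmann \cite{GLU} for the Calder\'on problem, and it is familiar from
cloaking. Formula \eqref{b} is the classical Piola transform. Choosing $u$ first
and then solving for $b$ is how the elementary examples in \cite{F,FS} arise,
and the profile $1/\ln|x|$ appears there too. To our knowledge, these devices
have not previously been combined to prove Theorem \ref{main}.

\subsection{The role of the dimension}
For $n=2$ the exponential factor in \eqref{f} equals $1$. The function $f$ is
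then unbounded near the unit circle, and Lemma \ref{field} does not apply.
In view of Theorem \ref{plane}, the construction has to fail in the plane.

\subsection{The size of the drift}
The logarithmic factor in \eqref{bound} cannot be omitted. If $\dv b=0$ and
$|b(x)|\le C/|x|$, then solutions are H\"older continuous \cite{NU,SSSZ}.
We have not tried to find the smallest admissible factor.

\end{document}
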